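\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{res}{Result}[section]
\newtheorem{theorem}[res]{Theorem}
\newtheorem{proposition}[res]{Proposition}
\newtheorem{lemma}[res]{Lemma}
\newtheorem{definition}[res]{Definition}
\newtheorem{problem}[res]{Problem}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}
\title{CUTOFF FOR CLUMPY RIFFLE SHUFFLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC Subject classifications:} Primary: 60J10; Secondary: 60B15, 60C05}
\thanks{{\it Keywords and phrases:} RIFFLE SHUFFLES, CLUMPY SHUFFLES, CUTOFF, MIXING TIMES}

\begin{abstract}
We study riffle shuffles in which cards tend to fall in clumps. Suppose that there are $a$ packets, and that each card falls from the same packet as its predecessor with probability $q$. We prove that a pack of $n$ cards has a total variation cutoff at $\log n/\log(1/q)$ shuffles whenever $q\geq a^{-\gamma_0}$, where $\gamma_0>0$ is an absolute constant. This covers the two-packet Markovian model when the mean clump length is a large enough constant, and every degree of clumping when there are enough packets.
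\end{abstract}
\maketitle

\section{Introduction}

Jacka and Warren (2005) described a class of generalized riffle shuffles in which any set of cards, watched on its own, is again being shuffled. This imbedding property holds because the cards choose their packets independently. It is lost when cards fall in clumps, as they do in the hands of an unpractised shuffler, and with it goes the usual way of finding how many shuffles are needed.

In this paper we prove cutoff, and locate it, for a range of clumpy shuffles (Theorem \ref{main}). Our method is to compare packs of different sizes even though the imbedding fails. Section 3 contains estimates for a few cards. In Section 4 we insert cards, to show that the density of the shuffled pack is smooth, and in Section 5 we remove cards, to show that it is stable under a good deal of noise. Section 6 converts this stability into mixing.

\section{Preliminaries}

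Fix an integer $a\geq2$ and $0<\theta<1$. The $n-1$ spaces between neighbouring positions in the pack will be called \emph{bonds}.

\begin{definition}
Break each bond independently with probability $1-\theta$, and give each of the resulting clumps an independent uniform label from $\{0,\ldots,a-1\}$. Sort the cards by label, keeping the order of cards with equal labels. The clumpy shuffle is the permutation $\sigma\in\mathcal S_n$ taking old positions to new ones.
\end{definition}

The labels $\xi_1,\ldots,\xi_n$ of the positions form a stationary Markov chain with
\[
P(i,i)=q:=\theta+(1-\theta)/a,\qquad P(i,k)=(1-\theta)/a\quad(k\neq i).
\]
The inverse of $\sigma$ cuts the pack into $a$ packets and riffles them together, the packets dropping cards in the order $\xi$. Let $\pi=\sigma_t\cdots\sigma_1$ be a product of independent clumpy shuffles and let $d_n(t)$ be the total variation distance between its law and the uniform measure $\lambda$. Inverting the shuffles does not change $d_n(t)$. We name each card by its initial position.

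The limiting case $\theta=0$ is the inverse of the Gilbert--Shannon--Reeds $a$-shuffle, for which Bayer and Diaconis (1992) proved cutoff at $\frac32\log_a n$. Biased cuts were studied by Lalley (2000) and settled by Sellke (2022), and general cuts by Sellke, Shi and Wang (2025). In all this work the interleaving is uniform given the cut. The last authors name the removal of that assumption as the main remaining challenge, mention the clumpy and Thorp shuffles, and record that cutoff is not known for any version of them. OpenAI (2026) has since found the order of the mixing time of the Thorp shuffle on $2^d$ cards. For the Markovian model, which is discussed in Diaconis (2003), the best published upper bound known to us is $O(\log^4n)$, obtained for $a=2$ by Jonasson and Morris (2015). Jiang (2026) gives lower bounds based on surviving adjacencies. Both of these papers refer to a thesis of Wager on an extremely clumpy regime, which we have not seen.

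\begin{theorem}\label{main}
There is an absolute constant $\gamma_0>0$ with the following property. Suppose that $q\geq a^{-\gamma_0}$ and put $t_*=\log n/\log(1/q)$. Then for every $0<\varepsilon<1$, as $n\to\infty$,
\[
d_n(\lfloor(1-\varepsilon)t_*\rfloor)\to1\qquad\text{and}\qquad d_n(\lceil(1+\varepsilon)t_*\rceil)\to0.
\]
\end{theorem}

The constant $\gamma_0$ that our proof gives is small, and we have not computed it. In particular the theorem does not cover mild clumping with two packets.

The first limit is the familiar adjacency bound. The number of pairs $(x,x+1)$ that receive equal labels in all $t$ shuffles is binomial with parameters $n-1$ and $q^t$, and each such pair satisfies $\pi(x+1)=\pi(x)+1$. Under $\lambda$ the mean number of $x$ with this property is less than one. So $d_n(t)\to1$ if $nq^t\to\infty$.

The rest of the paper proves the second limit. We may assume that $\varepsilon\leq1/4$. Put
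\[
\gamma=\frac{\log(1/q)}{\log a},\quad t=\lceil(1+\varepsilon)t_*\rceil,\quad L=\lceil\log_an\rceil,\quad \kappa=\varepsilon\gamma^2,\quad \ell=\lfloor n^\kappa\rfloor .
\]
Throughout, $n$ is large and $\gamma$ is smaller than a suitable absolute constant. The letter $C$ denotes \emph{absolute} constants. Constants implied by $O(\cdot)$ may depend on $a,\theta,\varepsilon$ and on any number said to be bounded, and they are often absorbed into a factor $\ell^C$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, and an event is \emph{overwhelming} if its complement has negligible probability. All our estimates apply equally to packs of $n+O(1)$ cards.

\section{Following a few cards}

We first condition on enough of each shuffle to make its action local. Mark each broken bond with probability $\ell^{-1/2}/(1-\theta)$. Choose an offset $o$ uniformly from $\{\ell,\ldots,2\ell-1\}$, and place a \emph{divider} at the first marked bond after each of the grid points $o,o+\ell,\ldots$ not exceeding $n-\ell$. The dividers split the positions into \emph{windows}. Given the offset and the dividers, the remaining bonds are independent. Each is unbroken with probability $\theta$, or $\theta/(1-\ell^{-1/2})$ if it lies between a grid point and its divider. We call the resulting law of a window its \emph{plain} law.

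The \emph{count} of a set of positions is the vector giving the number of each label in it. The \emph{skeleton} of a shuffle consists of the offset, the dividers and the counts of the windows. Given the skeleton, the windows are independent, and each is sent onto $a$ known intervals, its \emph{targets}. The skeleton is \emph{good} if each divider is within $\ell^{0.6}$ of its grid point and each count has plain probability at least $e^{-\log^2n}$. With overwhelming probability the skeletons of all $t$ shuffles are good.

Under the plain law, the counts of all intervals in a window are within $\ell^{0.55}$ of their means except with probability $\exp(-\ell^{0.09})$. Given a good skeleton this is therefore certain for whole windows and overwhelming for their subintervals. Put $\zeta=\ell^{-1/20}$.

\begin{lemma}\label{local}
Condition on a good skeleton, and let all the positions mentioned lie in one window.
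\begin{itemize}
\item[(a)] For any set $S$, the law of $\xi_S$ is at most $(1+O(\zeta))^{|S|}$ times its plain law.
\item[(b)] Call a value of $\sigma(z)$ a regular move if it has probability at least $e^{-\log^2n}$ and $z$ is at least $\ell^{0.9}$ from the ends of the window. Given a regular move, if $z\notin S$ and $|S|\leq2$, each value of $\xi_S$ has probability at most $(q+O(\zeta))^{|S|}$.
\item[(c)] If $x\leq x'\leq x+\ell^{0.6}$, and both are at least $\ell^{0.9}$ from the ends, then the laws of $\sigma(x')$ and $\sigma(x)+\lfloor(x'-x)/a\rfloor$ are within $O(\zeta)$ in total variation.
\end{itemize}
\end{lemma}

\begin{proof}
Work under the plain law, and call a clump of one card a \emph{single}. Except with exponentially small probability, a long interval contains a positive proportion of singles, and given the bonds their count is multinomial. If there are at least of order $\ell^{0.9}$ of them, a shift of size $O(\ell^{1/3})$ and sum zero multiplies each multinomial probability by $1+O(\zeta)$, up to an additive error $e^{-\log^3n}$. We refer to this as smoothing.

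Let $|S|\leq\ell^{1/4}$. Conditioning on $\xi_S$ reweights the bonds between successive points of $S$ only according to whether they are all unbroken. So, except with probability $e^{-\log^3n}$, the conditioned and unconditioned configurations can be coupled to agree at distance more than $\log^4n$ from $S$, the singles there having independent uniform labels. By smoothing, for any interval $I$ of length at least $\ell^{0.9}$,
\begin{equation}\label{ens}
\PP(\mathrm{count}(I)=c\mid\xi_S)=(1+O(\zeta))\PP(\mathrm{count}(I)=c)+O(e^{-\log^3n}).
\end{equation}
Bayes' formula gives (a) for these $S$. For larger $S$ use $e^{\log^2n}\leq(1+\zeta)^{|S|}$. For (b), note that the two sides of $z$ are independent given $\xi_z$. Apply \eqref{ens} to each side, with the sets $S\cup\{z\}$ and $\{z\}$, and sum over the counts compatible with the move.

For (c), exchange the symbols $\xi_x$ and $\xi_{x'}$ in all the clumps meeting $[x,x']$. This preserves the plain law and gives $x'$ the old label of $x$. Except with probability $e^{-\log^3n}$, the count of the window changes by $O(\ell^{1/3})$, and the new rank of $x'$ among the cards with that label exceeds the old rank of $x$ by $(x'-x)/a+O(\ell^{1/3})$. Smoothing by the singles on the left removes the error in the rank, and smoothing by those on the right then removes the error in the count.
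\end{proof}

Unless we say otherwise, we now condition on good skeletons for all the shuffles. Let $M_s(x,y)=\PP(\sigma_s(x)=y)$, a doubly stochastic matrix. A \emph{ghost} is a particle that moves according to the $M_s$ independently of everything else; its labels are defined by the targets it enters.

As in Jacka and Warren (2005), we attach to a card or ghost a coordinate in $[0,1]$. If it starts at $x$ and has label $i$ at step $s$, put
\[
U(0)=x/n,\qquad U(s)=(i+U(s-1))/a .
\]
Let $F_s^i$ map each window linearly onto its $i$th target, and define $\phi_s:[0,n]\to[0,1]$ by $\phi_0(x)=x/n$ and $\phi_s(F_s^i(x))=(i+\phi_{s-1}(x))/a$. The slopes of $F^i_s$ are $1/a+O(\ell^{-0.45})$, so those of $\phi_s$ are $(1+o(1))/n$. Summing a geometric series shows that the position at time $s$ is $\phi_s^{-1}(U(s))+O(\ell)$. With overwhelming probability the error is $O(\ell^{0.55})$.

We give the position $z$ at time $s$ the coordinate $\phi_s(z)$, and we measure distances between coordinates modulo $1$. Two particles \emph{meet} when their positions are within $10\ell$. Choose $\delta$, of order $\ell/n$, so that the coordinates of particles or positions that meet are always within $\delta$.

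Consider $j$ numbered particles, each of which is at each step either a card or a ghost, according to a fixed timetable. The system is killed if two cards are put in the same position. When $j\leq2$ we also allow a bounded number of \emph{obstacles}, which are given positions, at each time. A window containing an obstacle may have any law, independent of the other windows. However, except at certain \emph{blocked} steps, any prescribed labels for $k$ of our cards in it must have probability at most $(q+O(\zeta))^k$. At a bounded number of the blocked steps, a card in such a window may \emph{jump} to a position within $10\ell$ of any obstacle, whose coordinate it then takes.

A particle has a \emph{contact} at time $s$ if its coordinate is within $\delta$ of that of an obstacle or of a lower-numbered particle. A \emph{schedule} for it says either that it has no contacts, or that its first and last contacts are at times $u$ and $w$ and that it has one at a time $v\in[u,w]$. Put
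\[
\psi(h)=\max(a^{-h},1/n),\qquad \chi(u,v)=\max(q^{h(u,v)},1/n),
\]
where $h(u,v)$ is the number of unblocked steps between $u$ and $v$. The next lemma holds for any time interval of length $t'\leq t$, which we write as $[0,t']$.

\begin{lemma}\label{count}
The probability that the particles, started from $x$, follow given schedules and finish at $y$ is at most $\Lambda^j$ times a product of weights. The weight of a particle is $\psi(t')$ if it has no contacts, and otherwise
\[
\psi(u)\,\chi(u,v)\,\chi(v,w)\,\psi(t'-w).
\]
To bound the sum over $y$, delete the factors $\psi(t')$ and $\psi(t'-w)$. To bound the sum over $x$, delete $\psi(t')$ and $\psi(u)$. To bound the sum over both, delete $\psi(u)$ and $\psi(t'-w)$ and replace $\psi(t')$ by $n$.

If $j$ is bounded we may take $\Lambda=\ell^C$. If there are no obstacles, $j\leq n^{C_1\gamma}$ and $\gamma$ is small enough in terms of $C_1\geq1$, we may take $\Lambda=n^{1/100}$.
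\end{lemma}

\begin{proof}
Let $D$ be the largest integer with $a^D\delta\leq1/4$, so that $a^{-D}=O(\ell/n)$ and $t/D\leq1.3/\gamma$. We have $U(s-1)\equiv aU(s)$ modulo $1$. Hence a particle with a contact at time $s$ was within $a^h\delta$ of its partner at time $s-h$. For an obstacle, read $a^h$ times its coordinate. The $a$ possible values of $U(s-h)$ given $U(s-h-1)$ are $1/a$ apart. So a contact with a named partner \emph{ties} the preceding $D$ labels of the particle: each is determined by the past and by the current labels of lower-numbered particles. A prescribed final position ties the last $D$ labels in the same way. We list the jumps in advance, at the cost of a bounded factor. A particle that jumps has contacts just before and just after doing so, and a partner that has jumped is replaced, at earlier times, by the obstacle where it landed.

The contacts of a particle divide time into an initial stretch, a final stretch and some inner stretches. If there are none, the whole interval is the final stretch. An inner stretch is \emph{long} if it has more than $D$ steps. Call a step \emph{lone} if it lies in an initial, final or long stretch and does not begin with a contact. For each particle fix
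\begin{itemize}
\item[(i)] the ends of its long stretches, its partners at the ends of the initial and long stretches, and its first label in each long or final stretch that follows a contact;
\item[(ii)] its labels at all lone steps other than the last $D$ of each stretch.
\end{itemize}
There are $O(j)$ choices in (i) for each particle, and a further $O(jt^2)$ for each long stretch. Let $\mathcal A$ be the set of arrays of labels compatible with these choices and with the event. The steps of a particle in its short stretches are all tied by at most $3t/D$ of its contacts, chosen greedily from the end. Thus, when there are no obstacles, $|\mathcal A|\leq(O(jt))^{3jt/D}$.

Consider one step, given the past. The particles fall into independent groups, each consisting of the cards in one window or of one ghost. A particle making a lone step is the lowest-numbered of its group and has no obstacle in its window. Use Lemma \ref{local}(a) to replace the law of each group by its plain law. Then the label of the lowest-numbered member is uniform, and the differences modulo $a$ between the labels of neighbouring members are independent of it and of each other. For $1<r\leq\infty$, each of these laws has $r$-norm at most $1+O(\zeta)$ times
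\[
q_r=\Bigl(q^r+(a-1)\Bigl(\frac{1-q}{a-1}\Bigr)^r\Bigr)^{1/r},\qquad q_\infty=q.
\]
Suppose that $k$ particles make lone steps. Each of their labels is fixed or tied, so in order of number these labels are determined by the differences and by the lowest-numbered labels of the other groups. The law of the labels, restricted to the admissible values, therefore has $r$-norm at most $(1+O(\zeta))^ja^{-k}q_r^{\,j-k}$. By convexity this remains true if only the past labels are given. Multiplying over the steps and using H\"older's inequality,
\[
\PP(\mathcal A)\leq2^j|\mathcal A|^{1-1/r}\,a^{-\#\{\text{lone steps}\}}\,q_r^{\#\{\text{other steps}\}} .
\]
With obstacles the same holds for $r=\infty$, if blocked steps are omitted from the last exponent.

Summing over (ii) cancels the corresponding factors $1/a$. An initial or final stretch of length $h$ is left with a factor $O(\ell)\psi(h)$. Each long stretch, once we have summed over (i), is left with $O(jt^2\ell/n)$. If $[u,v]$ contains no long stretch it contributes $q_r^{h(u,v)}$, and likewise for $[v,w]$. Taking $r=\infty$ proves the bound for bounded $j$.

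In the other case take $r=1+1/(2000C_1)$. Then $|\mathcal A|^{1-1/r}\leq n^{j/400}$. Since $1-q\leq\gamma\log a$, $t(1-q)\leq2\log n$ and $q^{-r}\leq a^{(r-1)/2}$, we also have
\[
(q_r/q)^t\leq\exp\bigl(2(2\gamma)^{r-1}\log n\bigr)\leq n^{1/400}.
\]
The remaining loss for each particle is $(jt\ell)^C\leq n^{1/400}$.

To sum over $y$, leave the final stretches untied. To sum over $x$, note that, given (i), a particle with first contact at time $u$ starts within $a^u\delta$ of its partner, which leaves $O(\ell)/\psi(u)$ choices. One with no contacts has $O(\ell)/\psi(t')$ choices if $y$ is given, and $n$ otherwise.
\end{proof}

\begin{lemma}\label{one}
{\rm(a)} For good skeletons, a product of at least $t/2-2$ consecutive $M_s$ has all its entries equal to $(1+O(\ell^{-1/(500\gamma)}))/n$.

{\rm(b)} There is an absolute integer $C_0$ such that, with $T=C_0L$, the following has probability at least $1-n^{-3}$: the skeletons are good, and every product of $T$ consecutive $M_s$ has all its entries within $n^{-6}$ of $1/n$.
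\end{lemma}

We call the skeletons \emph{mixing} when the event in (b) occurs.

\begin{proof}
Start two ghosts anywhere. By Lemma \ref{local}(a) we may give them the same independent uniform labels for $L$ steps, except with probability $O(L\zeta)$. They are then within $O(\ell^{0.55})$ of each other with overwhelming probability. From then on the coordinate of the first is nearly uniform on a grid of mesh at most $1/n$. So at each time it is within $2\ell^{0.9}$ of the end of a window with probability $O(L\zeta)$. By Lemma \ref{local}(c) we can make the ghosts coincide in $L$ more steps. Thus
\begin{equation}\label{contract}
\text{$2L$ steps contract total variation distance by a factor $\ell^{-1/50}$.}
\end{equation}
Apply this repeatedly, and finish with $L$ steps, whose product has entries at most $\ell^C/n$ by Lemma \ref{count}. This gives (a).

For (b), let $Q$ be the transition matrix of two ghosts, averaged over the skeleton. It is doubly stochastic. Let $Q'$ be the same matrix for windows of size $\ell'=\lfloor n^{1/10}\rfloor$, to which the proof of \eqref{contract} also applies. While the ghosts are more than $10\ell'$ apart, both $Q$ and $Q'$ agree with the motion of two cards, up to a negligible error.

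Suppose that the ghosts start at least $n/(3a)$ apart modulo $n$. To come within $10\ell'$ one of them must obey $0.9L-O(1)$ ties, so this happens within $2L$ steps with probability at most $n^{-1/2}$. By \eqref{contract} for $\ell'$, their law after $2L$ steps of $Q$ is within $n^{-1/600}$ of uniform. From any state, one step produces such a separation with probability at least $1-1/a-o(1)$. Hence $Q^{3L}$ is within $2n^{-1/600}$ of uniform from every state, and $Q^T$ is within $n^{-30}$ for an absolute $C_0$. If $M$ is a product of $T$ of the $M_s$, then $\EE\sum_y(M(x,y)-1/n)^2$ is the probability that two ghosts from $x$ coincide after $T$ steps, less $1/n$. It is thus at most $n^{-30}$, and Markov's inequality gives (b).
\end{proof}

We close this section with an identity. Fix a time interval, and let $M$ denote the path law of a ghost, or its transition matrix, over that interval. For sets of particles $B\subseteq A$, let $P_A^B$ be the path law of $A$ when the members of $B$ are cards and the others are ghosts. By M\"obius inversion, the law of a set of cards is
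\begin{equation}\label{ghost}
\sum_AR_A\otimes M^{\otimes A^c},\qquad\text{where } R_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}P_A^B .
\end{equation}
If a particle never meets another member of $A$, the probability of the paths is the same whether it is a card or a ghost. So $R_A$ vanishes unless every member of $A$ meets another.

\section{Inserting cards}

For $m=n-O(1)$ and $\sigma\in\mathcal S_m$, let $f(\sigma)$ be $m!$ times the probability that $t$ shuffles of $m$ cards produce $\sigma$. Put
\[
g=\log(1+f),\qquad\nabla_\tau g(\sigma)=g(\sigma\tau)-g(\sigma),\qquad\eta=\ell^{-1/(1000\gamma)} .
\]
Notice that $\eta$ is smaller than any absolute power of $1/\ell$ when $\gamma$ is small.

\begin{proposition}\label{smooth}
Fix $J$. With overwhelming probability, every $\sigma$ within $J$ transpositions of $\pi$ satisfies
\[
|\nabla_{\tau_1}\cdots\nabla_{\tau_r}g(\sigma)|\leq\eta^r
\]
for all $1\leq r\leq J$ and all disjoint transpositions $\tau_1,\ldots,\tau_r$.
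\end{proposition}

Call the labels used in $t$ shuffles of $m-k$ cards an \emph{environment}. Insert $k$ new cards, at positions $x$ of the enlarged pack, and choose labels for them at each step, the old cards keeping theirs. The old cards stay in the same relative order as before. Give the choice the weight
\[
\frac{\text{probability of the labels of the enlarged pack}}{\text{probability of the environment}},
\]
and let $K(x,y)$ be the total weight of the choices that bring the new cards to positions $y$. If $\sigma$ is obtained by inserting the cards $x\mapsto y$ into $\rho\in\mathcal S_{m-k}$, then
\begin{equation}\label{insert}
f(\sigma)=\frac{m!}{(m-k)!}\,f(\rho)\,\EE[K(x,y)\mid\text{the environment produces }\rho].
\end{equation}
Inserting one label $i$ between labels $b$ and $c$ contributes $P(b,i)P(i,c)/P(b,c)$, which is at most $q$. The same bound holds at the ends of the pack. In particular $K\leq a^{kt}=n^{O(1)}$ for bounded $k$. So an overwhelming event for the smaller pack remains overwhelming for the arrangement $\pi\setminus S$ left by deleting any bounded set $S$ of cards from $\pi$.

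\begin{lemma}\label{moment}
Fix $r$. With overwhelming probability the environment has the following properties, for all starting and finishing positions.
\begin{itemize}
\item[(a)] If $2r$ new cards are divided into pairs, the alternating sum of $K(x,y)$ over the $2^r$ ways of exchanging starting positions within pairs is at most $\eta^{3r/2}n^{-2r}$ in modulus.
\item[(b)] For one new card, $|K(x,y)K(x',y')-K(x',y)K(x,y')|\leq\eta^{3/2}n^{-2}$.
\item[(c)] For one new card and any time interval, the row and column sums of $K$ are at most $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We bound moments of a fixed even order $h$. In a product of kernels $K$, each factor concerns its own \emph{family} of new cards. Insert all the families at once, ordering arbitrarily the cards of different families that start between the same two old cards. The expected product is then an expectation for the clumpy shuffle of this merged pack, with a weight $\Phi$ and with boundedly many choices for the final positions.

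The weight $\Phi$ has a factor for each step and each maximal run of neighbouring new cards. This factor is the product of the insertion weights of the separate families in the run, divided by the insertion weight of the whole run. It is $1$ if only one family is present. If $k$ families are present and all labels in the run are equal, it is $(\omega/q)^{k-1}\leq1$, where $\omega$ is the weight for inserting that label once. In all other cases it is $O(1)$. On good skeletons, two neighbours that receive different labels cannot be neighbours again for $D-O(1)$ steps, so these cases arise boundedly often and $\Phi=O(1)$. Always $\Phi\leq n^{O(1)}$, so other skeletons contribute negligibly. The shuffle of the merged pack is doubly stochastic, and hence the sums in (c) have bounded moments of every order. This proves (c).

In (a) there are $hr$ pairs of new cards. The same is true in (b), with $r=1$. Exchanging the names in a pair does not change $\Phi$, so the signed, weighted law of the new cards at time $\lceil t/4\rceil$ is antisymmetric in each pair. Fix good skeletons and apply \eqref{ghost} between times $\lceil t/4\rceil$ and $\lfloor3t/4\rfloor$. We include in $P^B_A$ the factors of $\Phi$ computed for the cards of $B$ alone, which does not affect the vanishing property of $R_A$. Write each factor $M$ as $\Pi+(M-\Pi)$, where every entry of $\Pi$ is $1/n$. By antisymmetry, a term vanishes if both members of some pair are given $\Pi$. In every other term, at least $hr$ particles either belong to $A$ or are given $M-\Pi$.

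By Lemma \ref{one}(a), $\Pi\leq2M$ and $|M-\Pi|\leq O(\ell^{-1/(500\gamma)})M$ entrywise. So we can bound each term by Lemma \ref{count}. Every weight there is at most $\chi(0,t)=1/n$. A particle with a contact at a time $v\in[t/4,3t/4]$ has weight at most
\[
\chi(0,v)\chi(v,t)=q^t\leq n^{-1-\varepsilon}.
\]
Every member of $A$ meets another in this interval, so at least half of them have such a contact, either for a given numbering or for its reverse. Since $n^{-\varepsilon/2}\leq\ell^{-1/(500\gamma)}$, the $h$th moment is at most $(\ell^{C-1/(500\gamma)}n^{-2})^{hr}$. As $h$ is arbitrary, Markov's inequality gives (a) and (b).
\end{proof}

\begin{lemma}\label{block}
With overwhelming probability the kernel for one new card satisfies $\sum_{x\in X,y\in Y}K(x,y)\geq(1-o(1))\ell^4/n$ for all intervals $X,Y$ of $\ell^2$ positions.
\end{lemma}

\begin{proof}
Write $K(X,Y)$ for the sum, and $*$ for the set of all positions. We claim that $K(X,*)\sim|X|$ and $K(*,Y)\sim|Y|$ for all intervals of length at least $\ell^2$.

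Apply the one-step kernels in turn to the row vector $1_X$. By Lemma \ref{moment}(c) its entries stay at most $\ell$. A row sum of a one-step kernel is $P^2(b,c)/P(b,c)$, or $1$ at the ends. This depends only on whether $b=c$, so the row sums are independent and bounded, with mean $1$. By Bernstein's inequality, with overwhelming probability one step changes the total mass $Z$ of the vector by at most $(\sqrt{\ell Z}+\ell)\log^2n$. This proves the first claim.

For the second, work backwards from $1_Y$. The column corresponding to insertion between two successive cards of label $i$ has as its sum the total weight of inserting $i$ anywhere in one excursion of the chain $\xi$ from $i$. For each $i$ these sums are independent and identically distributed, with exponential tails. By Kac's formula their mean is $\sum_{b,c}P(b,i)P(i,c)=1$. We apply Bernstein's inequality to each label separately, with a union bound over the packet sizes. The other $a+1$ columns have sums $O(\log^2n)$ with overwhelming probability. This proves the second claim.

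Finally, summing Lemma \ref{moment}(b) gives
\[
|K(X,Y)K(*,*)-K(X,*)K(*,Y)|\leq2\eta^{3/2}|X||Y|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
By \eqref{insert}, the last two lemmas and Markov's inequality, with overwhelming probability every arrangement $\rho=\pi\setminus S$ with $S$ nonempty and of bounded size has two properties. First, if $\sigma$ is obtained from $\rho$ by inserting the $2r$ cards moved by $\tau_1,\ldots,\tau_r$, where $2r\leq|S|$, then
\begin{equation}\label{diff}
|\nabla_{\tau_1}\cdots\nabla_{\tau_r}f(\sigma)|\leq2\eta^{3r/2}f(\rho).
\end{equation}
Secondly, for any intervals $X,Y$ of length $\ell^2$, some insertion $x\mapsto y$ with $x\in X$ and $y\in Y$ gives an arrangement of density at least $f(\rho)/2$.

We must replace $f(\rho)$ by $f(\sigma)$ in \eqref{diff}. Call a card $i$ \emph{weak} in $\sigma$ if $f(\sigma\setminus i)>4f(\sigma)$. Suppose that it is, and put $\rho=\sigma\setminus i$. By the second property we can reach an arrangement of density at least $f(\rho)/2$ by moving the initial and final positions of $i$ through at most $\ell^2$ places each. A move past a card $i'$ is a transposition of $i$ and $i'$, so by \eqref{diff} it changes the density by at most $2\eta^{3/2}f(\rho\setminus i')$. Hence one of the cards passed has
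\[
f(\rho\setminus i')\geq f(\rho)/(16\ell^2\eta^{3/2})\geq\ell^3f(\rho).
\]
In particular $i'$ is weak in $\rho$, and we may repeat the argument.

So if $\pi$ has a weak card then, for any fixed $k$, there is a set $S$ of $k$ cards with $f(\pi\setminus S)\geq\ell^{3(k-1)}f(\pi)$, each of them within $\ell^2+k$ of the previous one initially or finally. There are $O(n^{k+1}\ell^{2(k-1)})$ choices for the initial and final positions of $S$. For each choice, summing over $\pi\setminus S$ shows that the event has probability $O(n^{-k}\ell^{-3(k-1)})$. The total is $O(n\ell^{1-k})$, and $k$ is arbitrary. Thus with overwhelming probability $\pi$ has no weak card. The same then holds for all the $\pi\setminus S$ with $|S|\leq2J$, and \eqref{diff} gives
\begin{equation}\label{rel}
|\nabla_{\tau_1}\cdots\nabla_{\tau_r}f(\pi)|\leq(32\eta^{3/2})^rf(\pi)\qquad(1\leq r\leq J).
\end{equation}

Let $\mathcal B_i$ be the set of arrangements within $i$ transpositions of one at which \eqref{rel} fails. Outside $\mathcal B_0$ we have $f(\sigma)\leq2f(\sigma\tau)$ for all $\tau$, so $\PP(\pi\in\mathcal B_{i+1})\leq(1+2n^2)\PP(\pi\in\mathcal B_i)$. Hence $\PP(\pi\in\mathcal B_J)$ is negligible.

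Finally let $\sigma\notin\mathcal B_0$. As a function of $e\in\{0,1\}^r$, the ratio of $1+f(\sigma\tau_1^{e_1}\cdots\tau_r^{e_r})$ to $1+f(\sigma)$ is a multilinear polynomial. Its constant term is $1$ and its coefficients of degree $i$ are $O(\eta^{3i/2})$. The derivative $\partial_1\cdots\partial_r$ of its logarithm is therefore $O(\eta^{3r/2})$ on $[0,1]^r$. Integrating over this cube gives the result.
\end{proof}

\section{Removing cards}

Proposition \ref{smooth} gains only a small power of $n$ from each difference. But it holds for differences of every order, and we now use this to gain almost a full power of $n$ in the mean of the first.

\begin{proposition}\label{stable}
For every transposition $\tau$ we have $|\EE\nabla_\tau g(\pi)|\leq n^{-1+3C_0\gamma}$.
\end{proposition}

The idea is to write a difference of order $k$ as a small main term plus $\ell^C$ differences of order $k+1$. It is in the spirit of the cavity method, and of the expansions for locally dependent sums in Rinott and Rotar (2003). We need two tools.

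Let $B$ be a bijection between two finite sets, and $m$ a bijection from a subset of the first to a subset of the second. The \emph{contraction} $B/m$ is the bijection between the complements obtained by applying $B$ and then, for as long as the result is in the range of $m$, applying $Bm^{-1}$. It commutes with composition by bijections on either side, $m$ being transported accordingly. It amounts to deleting points from the cycles of a permutation, so changing $B$ by a transposition changes $B/m$ by at most one transposition.

For measures depending on $n$, write $\mu\prec\nu$ if for every $A$ there is an $A'$ such that $\mu$ is at most $n^{A'}\nu$ plus a measure of mass $n^{-A}$. This relation is transitive and is preserved by Markov kernels. If it holds, events negligible for $\nu$ are negligible for $\mu$.

\begin{lemma}\label{words}
Let $\xi$ have the plain law on a window, and let $\xi'$ be a conditionally independent copy given the count. They can be joined by a random sequence of $O(\ell^2)$ words, successive words differing by the exchange of two neighbouring letters, such that uniformly along the sequence the law of each word is $\prec$ the plain law.
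\end{lemma}

\begin{proof}
Sample bonds for both words, and give the positions a uniformly random order of priority. For each $i$, splice the first $i$ positions of $\xi'$ to the remaining positions of $\xi$, with a broken bond between them. The pair $(\xi,\xi')$ has density at most $1/\PP(\mathrm{count}=c)$, where $c$ is its count, with respect to two independent plain samples. So the law of the splice is $\prec$ the plain law.

Let the splice have count $c+h$, and let its singles have count $v$. Rank the singles by label, breaking ties by priority, and relabel them in increasing order so that their count is $v-h$. This restores the count $c$. It is impossible only with negligible probability, and in that case we use any sequence of $O(\ell^2)$ exchanges. Under the plain law the ranking is uniform given $v$, so for each fixed $h$ the new labelling is uniform given its count. Outside an event of probability $n^{-A}$, both $h$ and the deviation of $v$ from its mean are $O(\sqrt{\ell\log n})$. The multinomial probabilities of $v$ and $v-h$ then differ by a factor $n^{O(1)}$. There are polynomially many $h$, so the law of the corrected word is $\prec$ the plain law.

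The first and last corrected words are $\xi$ and $\xi'$. Successive ones have the same count and differ in $O(1)$ places. They are therefore joined by $O(\ell)$ exchanges of neighbours, through words obtained by moving $O(1)$ letters. The plain law is a Markov chain which is homogeneous on each of two intervals, so moving $O(1)$ letters changes the probability of a word by a bounded factor.
\end{proof}

Exchanging two neighbouring unequal labels changes the shuffle by one transposition.

Fix mixing skeletons. A \emph{network of order $k$} consists of $k$ disjoint pairs of \emph{removed} cards, with prescribed paths, and independent random bijections $B_1,\ldots,B_t$ moving the other, \emph{active}, cards. The bijection $B_s$ is the $s$th shuffle conditioned on its skeleton and on the moves of the removed cards, with one exception. At no more than $k$ \emph{exceptional} steps, a bounded number of windows are \emph{frozen}. These have fixed labels, and their cards, removed or active, are sent to their targets by a fixed bijection which is within $O(1)$ transpositions of the one prescribed by the labels. We write $\pi$ for the permutation produced by the network. The order $k$ will always be bounded.

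As obstacles we take the two ends of the pack, the removed cards, and one position in each frozen window and in each of its targets. A step is \emph{crowded} if at its start a removed card meets another or meets an end of the pack. A step that is neither crowded nor exceptional is \emph{irregular} if some removed card makes a move that is not regular. Declare all three kinds of step to be blocked. By Lemma \ref{local}(b), Lemma \ref{count} then applies to any two active cards. Call the network \emph{proper} if it has $O(\sqrt{\log n})$ irregular steps, and put
\[
V=\min\bigl(n,\ q^{-\#\{\text{crowded steps}\}}\bigr).
\]

Let $z$ be an ordered pair of active positions at a time $s_0$, and let $\Gamma=(\Gamma_0,\ldots,\Gamma_t)$ be the path of the two cards that pass through $z$. Its ends $\Gamma_0$ and $\Gamma_t$ are independent. Let $\alpha$ and $\beta$ be the parts of their laws that are antisymmetric under reversal of the pair.

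\begin{lemma}\label{anti}
In a proper network, $\|\alpha\|_1\|\beta\|_1\leq\ell^Cq^{-2T}V/n$.
\end{lemma}

\begin{proof}
Suppose that $s_0\leq t-T$. During the last $T$ steps, paths on which the two cards meet neither each other nor an obstacle have the same probabilities as for two ghosts. The final law of two ghosts is symmetric up to $O(n^{-5})$. So $\|\beta\|_1$ is at most $O(n^{-5})$ plus the probabilities of such a meeting in two systems: the true one, and the one in which the cards become ghosts at time $t-T$. In either case some particle has a contact at or after time $t-T$. Lemma \ref{count}, summed over $y$, gives $\|\beta\|_1\leq\ell^C\chi(s_0,t-T)$.

The same argument for the first $T$ steps, summing over $x$, gives $\|\alpha\|_1\leq\ell^C\chi(T,s_0)$ if $s_0\geq T$. Both norms are always at most $1$. Multiply the bounds, and use $q^t\leq1/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
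Call a network of order $k$, with a choice of $s_0$ and $z$, a \emph{pointed network}. Let $\tau_1,\ldots,\tau_k$ transpose the removed pairs, let $\tau_{k+1}$ transpose the random pair $\Gamma_0$, and put $g_i=\nabla_{\tau_1}\cdots\nabla_{\tau_i}g$. The \emph{value} of the pointed network is $\EE g_{k+1}(\pi)$. This is the change in $\EE g_k(\pi)$ caused by exchanging the positions $z$ at time $s_0$. Given the skeletons, $\EE\nabla_\tau g(\pi)$ is the value of a pointed network of order $0$ with $s_0=0$.

We first make the other cards forget $\Gamma$, one step at a time. Let $\tilde B_1,\ldots,\tilde B_t$ be an independent copy of the bijections. Toss one fair coin, and let $m_s$ match $\Gamma_0$ to $\Gamma_s$, in the given or the reverse order according to the coin. Let $\pi_s$ send the removed cards to their destinations, send $\Gamma_0$ to $\Gamma_t$, and move the other cards by
\[
B_t\cdots B_{s+1}\bigl((\tilde B_s\cdots\tilde B_1)/m_s\bigr).
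\]
Then $\pi_0=\pi$, and the value is
\begin{equation}\label{tele}
\EE g_{k+1}(\pi_t)+\sum_{s=1}^t\EE\bigl[g_{k+1}(\pi_{s-1})-g_{k+1}(\pi_s)\bigr].
\end{equation}
Because of the coin, the law of the other cards in $\pi_t$ depends on $\Gamma$ only through the unordered pairs $\Gamma_0$ and $\Gamma_t$. So $\EE[g_{k+1}(\pi_t)\mid\Gamma]$ is a function of $(\Gamma_0,\Gamma_t)$ that is antisymmetric in each. This remains true if $g_{k+1}$ is truncated at $\pm\eta^{k+1}$. With that truncation, Lemma \ref{anti} bounds the first term of \eqref{tele}, in a proper network, by
\begin{equation}\label{mainterm}
\eta^{k+1}\ell^Cq^{-2T}V/n.
\end{equation}

Now consider the $s$th term of the sum. Let $\Gamma'$ be the path of $\Gamma_0$ under the $\tilde B_i$, and let $m'$ match $\Gamma'_{s-1}$ to $\Gamma_s$ according to the coin. Both $\pi_{s-1}$ and $\pi_s$ move the other cards by
\[
B_t\cdots B_{s+1}\,(B/m')\,\tilde B_{s-1}\cdots\tilde B_1,
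\]
with $B=B_s$ in the first case and $B=\tilde B_s$ in the second. Given $\Gamma$, the laws of these two choices differ only in the unfrozen windows containing $\Gamma_{s-1}$, of which there are at most two. Sample both versions of the labels of these windows, and use the same labels elsewhere. By Lemma \ref{words}, join each version to a common fresh sample with the same count. For each intermediate word, define $B$ by contracting the prescribed shuffle along the moves of the removed cards. At each stage of the interpolation $B/m'$ changes by at most one transposition.

Condition on the coin, on $\Gamma$, on $\Gamma'$ up to time $s-1$, on the interpolation, and on the labels of the windows containing $\Gamma'_{s-1}$. Freeze these windows and those containing $\Gamma_{s-1}$. At each stage we then have a network of order $k+1$, whose new removed pair has the path $(\Gamma'_0,\ldots,\Gamma'_{s-1},\Gamma_s,\ldots,\Gamma_t)$. The effect of the next transposition is the value of this network, pointed at time $s-1$. So the sum in \eqref{tele} is an integral of values of order $k+1$, with respect to a measure of mass $O(t\ell^2)$.

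The integral of the new $V$ with respect to this measure is at most $\ell^CV$, if the old network is proper. Indeed, each new crowded step begins with a contact in one of three pieces: $\Gamma$ before $s_0$, $\Gamma$ after $s_0$, or $\Gamma'$. A particle whose first and last contacts in a piece are at $u$ and $w$ multiplies $V$ by at most $\ell/\chi(u,w)$. By Lemma \ref{count} the product of these factors has mean at most $\ell^C$ for each piece. Here we sum over $x$ for the first piece and over $y$ for the other two, and we condition on $\Gamma$ for the third.

Start from mixing skeletons chosen according to their true law, and iterate this construction, stopping at any network that is not proper. Let $\mu_k$ be the resulting measure on the offsets, dividers and labels of the networks of order $k$, frozen windows being given their recorded labels. We claim that $\mu_k\prec\PP$. Given a network, the labels of $\tilde B$ before step $s$ and of $B$ from step $s$ on together have the law of that network. This is still so if one or two fixed windows are resampled. There are polynomially many choices for $s$, the windows and the stage of the interpolation. So the claim follows by induction from Lemma \ref{words}.

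The claim has two consequences. Under $\PP$ the offsets are independent of the labels. So with overwhelming probability no card comes within $\ell^{0.9}$ of a divider more than $\sqrt{\log n}$ times, and none makes a move of conditional probability below $e^{-\log^2n}$. Between exceptional steps the removed cards move as the labels prescribe, so networks that are not proper have negligible mass. Also, both $\pi$ and $\pi_t$ are within $O(1)$ transpositions of the product of the shuffles prescribed by labels sampled from the network. By Proposition \ref{smooth}, truncating $g_{k+1}$ at $\pm\eta^{k+1}$ changes it only on a set of negligible mass. Since $0\leq g\leq n\log n$, both of these exceptions may be ignored, and skeletons that are not mixing contribute at most $n^{-2}\log n$.

Stopping at order $J=\lceil2/\kappa\rceil$ and using \eqref{mainterm}, we obtain
\[
|\EE\nabla_\tau g(\pi)|\leq\frac{\ell^Cq^{-2T}}{n}\sum_{k<J}(\ell^C\eta)^k+(\ell^C\eta)^J+O(n^{-2}\log n).
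\]
Here $\ell^C\eta\leq1/\ell$, $\ell^C\leq n^{\gamma/2}$ and $q^{-2T}=O(n^{2C_0\gamma})$, which completes the proof.
\end{proof}

\section{Shuffling the whole pack}

Norms and inner products of functions on $\mathcal S_n$ are taken with respect to $\lambda$. The irreducible representation indexed by a partition $\nu$ has \emph{level} $n-\nu_1$, and we write $F^{=j}$ for the component of a function $F$ at level $j$. We use the following standard facts.

The functions of level at most $k$ are those spanned by functions of the positions of $k$ cards. Let $H_j$ be the space of functions of $j$ distinct positions whose sum over any one variable vanishes. It contains each representation $\nu$ of level $j$ with multiplicity $d_{\bar\nu}$, the dimension associated with $\bar\nu=(\nu_2,\nu_3,\ldots)$. Moreover $d_\nu\leq\binom njd_{\bar\nu}$, and so the $d_\nu^2$ at level $j$ sum to at most $n^{2j}$. Finally put
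\[
\Delta=-\frac2n\sum_\tau\nabla_\tau ,
\]
the sum being over all transpositions. By Frobenius' formula, as in Diaconis and Shahshahani (1981), its eigenvalue at $\nu$ is $n-1-\frac2n\sum_{(i,k)\in\nu}(k-i)$, which is at least the level of $\nu$. Let $(X_s)$ be the stationary random walk with generator $-\Delta$.

\begin{proposition}\label{low}
Let $F$ be the density of $\pi$ given mixing skeletons. Then $\|F^{=j}\|_2\leq(j+1)n^{-\varepsilon j/4}$ for $1\leq j\leq n^{10C_0\gamma}$.
\end{proposition}

\begin{proof}
By Plancherel's formula, $\|F^{=j}\|_2^2$ is at most $\binom nj$ times the squared Hilbert--Schmidt norm of the transition matrix of $j$ cards, restricted to $H_j$. Every shuffle preserves $H_j$. Apply \eqref{ghost} in three intervals of $T$ steps, at the beginning, middle and end of $[0,t]$. On $H_j$, with functions extended by zero, each factor $M$ may be replaced by $M-\Pi$, and $|M-\Pi|\leq2n^{-5}M$. So it suffices to bound the Hilbert--Schmidt norm of
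\[
G(x,y)=\sum_{\text{timetables}}\EE_x\bigl[(2n^{-5})^Z;\ \text{the particles finish at }y\bigr].
\]
The sum is over the $8^j$ ways of choosing ghosts in the three intervals, and $Z$ counts the pairs (particle, interval) in which the particle meets no other.

Join two particles if they ever meet. The probability of the paths factorizes over the components of this graph. Let $N_m$ be $n^{m/2}$ times the Hilbert--Schmidt norm of the part of $G$, for $m$ particles, in which the graph is connected. Then
\begin{equation}\label{part}
\|F^{=j}\|_2\leq\frac1{\sqrt{j!}}\sum_{\text{partitions of }\{1,\ldots,j\}}\ \prod_{\text{blocks }B}N_{|B|}.
\end{equation}
We show that $N_2\leq n^{-\varepsilon/2}$, and that $N_m\leq n^{-m/10}$ for $m\neq2$. The case $m=1$ is clear, since then $Z=3$.

Let $m\geq2$. Take a spanning forest of the meetings in the middle interval and extend it to a spanning tree. Number the particles outwards from a root. Every particle but the root then has a contact, and each edge of the forest provides a different particle with a contact in the middle interval. The number of such edges, plus $Z$, is at least $\lceil m/2\rceil$. Split the kernel according to the timetable, the value of $Z$, the numbering and the schedules, taking $v$ in the middle interval when possible. There are at most $n^{m/100}$ pieces, and $O(t^3)$ if $m=2$.

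The squared norm of a piece is at most its largest entry times the sum of its entries. By Lemma \ref{count}, with $C_1=10C_0$, $n^m$ times the squared norm is at most $\Lambda^{2m}n^{-9Z}$ times a product of one factor for each particle. The factor for the root is $n$, and for any other particle it is
\begin{equation}\label{factor}
n\,\psi(u)\,\chi(u,v)^2\chi(v,w)^2\,\psi(t-w)\leq1.
\end{equation}
If $v$ is in the middle interval then, since $1/a\leq q^2$, this is at most
\[
n\max(q^{2v},1/n)\max(q^{2(t-v)},1/n)\leq q^{-4T}/n\leq n^{-0.99}.
\]
For $m\geq3$ we have $1-0.99\lceil m/2\rceil\leq-0.245m$. Hence $N_m\leq n^{(0.02-0.1225)m}\leq n^{-m/10}$.

If $m=2$, the pieces with $Z\geq1$ contribute $O(n^{-4})$. If $Z=0$ then $u\leq T$ and $w\geq t-T$, so $\psi(u)\leq q^{2u}$, $\psi(t-w)\leq q^{2(t-w)}$ and $\chi(u,v)\chi(v,w)=q^{w-u}$. Thus \eqref{factor} is at most $nq^{2t}$, and
\[
N_2\leq\ell^Cnq^t+O(n^{-4})\leq n^{-\varepsilon/2}.
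\]

At most $j^{2i}\sqrt{j!}$ partitions have exactly $i$ elements outside blocks of size two. Since $j^2n^{-1/10}\leq n^{-\varepsilon/4}$, the result follows from \eqref{part}.
\end{proof}

Small components at low levels do not in general make a density close to uniform. The next lemma shows that they do if the density is stable under noise. Implications of a related kind, for symmetric laws on product spaces, appear in Hsieh et al.\ (2026). The first half of the proof adapts the complex-analytic treatment of tail spaces in Mendel and Naor (2014), which draws on ideas of Pisier.

\begin{lemma}\label{crit}
Let $F$ be a probability density on $\mathcal S_n$, let $0<s\leq1$, and let $k$ be an integer, all depending on $n$. Suppose that
\[
\frac{ks^2}{\log n}\to\infty,\qquad\EE|F(X_s)-F(X_0)|\to0,\qquad\sum_{j=1}^{2k}\|F^{=j}\|_2^2\to0.
\]
Then $\|F-1\|_1\to0$.
\end{lemma}

\begin{proof}
We first show that for any real $v$ there is an $h$ of level at most $k$ with
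\begin{equation}\label{jackson}
\|h-e^{-s\Delta}v\|_4\leq o(1)\|v\|_4,
\end{equation}
uniformly in $v$. By duality it suffices to prove that $\Psi(s)\to0$, where $\Psi(z)=\langle e^{-z\Delta}b,v\rangle$, $\|b\|_{4/3}=\|v\|_4=1$, and $b$ has only levels above $k$.

A symmetric Markov semigroup is a contraction on $L^p$ in the sector $|\arg z|\leq\frac\pi2(1-|2/p-1|)$; see Stein (1970), Chapter III. So $|\Psi|\leq1$ for $|\arg z|\leq\pi/4$. If $\mathrm{Re}\,z\geq5\log n$ then
\[
|\Psi(z)|\leq\|e^{-z\Delta}b\|_\infty\leq\sum_{j>k}n^{2j}n^{-5j}\leq n^{-k}.
\]
This applies on the boundary of the sector wherever $|z|\geq8\log n$. The map $z\mapsto z^2$ shows that this part of the boundary has harmonic measure $\frac2\pi\arctan(s^2/(64\log^2n))$ from $s$. As $\log|\Psi|$ is subharmonic, $|\Psi(s)|\leq\exp(-ks^2/(C\log n))$. This proves \eqref{jackson}.

Now suppose that $\int(F-1)_+\,d\lambda\geq2c>0$ along a subsequence. For $A_y=\{F>y\}$ we have
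\[
\int_{1+c}^\infty\lambda(A_y)\,dy\geq c,\qquad\int_0^\infty\EE|1_{A_y}(X_s)-1_{A_y}(X_0)|\,dy\to0.
\]
So we can choose $y\geq1+c$ such that $A=A_y$ has measure $m\geq c/(3y^2)$ and $\EE|1_A(X_s)-1_A(X_0)|=o(m)$. Then $\|e^{-s\Delta}1_A-1_A\|_4^4=o(m)$, and \eqref{jackson} gives an $h$ of level at most $k$ with $\|h-1_A\|_4=o(m^{1/4})$.

Because $F$ and $h^2$ are nonnegative,
\[
\langle F,h^2\rangle\geq y\int_Ah^2\,d\lambda\geq(1-o(1))ym .
\]
Because $h^2$ has level at most $2k$,
\[
\langle F,h^2\rangle\leq\|h\|_2^2+o(1)\|h\|_4^2\leq m+o(\sqrt m).
\]
As $y\geq1+c$, these force $y\sqrt m\to0$, contradicting the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the second limit remains. The inequality $(x-y)(\log x-\log y)\geq4(\sqrt x-\sqrt y)^2$ gives
\[
-\EE\nabla_\tau g(\pi)=\tfrac12\langle\nabla_\tau f,\nabla_\tau g\rangle\geq2\bigl\|\nabla_\tau\sqrt{1+f}\bigr\|_2^2 .
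\]
By Proposition \ref{stable}, $\langle\sqrt{1+f},\Delta\sqrt{1+f}\rangle\leq n^{3C_0\gamma}$. Take $s=n^{-4C_0\gamma}$. Then
\[
\EE\Bigl(\sqrt{1+f(X_s)}-\sqrt{1+f(X_0)}\Bigr)^2\leq2sn^{3C_0\gamma}\to0,
\]
and so $\EE|f(X_s)-f(X_0)|\to0$ by the Cauchy--Schwarz inequality.

Let $F$ be the density of $\pi$ conditioned on the event that the skeletons are mixing. Then $\|F-f\|_1\to0$, so $\EE|F(X_s)-F(X_0)|\to0$ as well. By convexity $F$ obeys the bounds of Proposition \ref{low}. Lemma \ref{crit}, with $k=\lceil n^{9C_0\gamma}\rceil$, gives $\|F-1\|_1\to0$. Hence $d_n(t)\to0$.
\end{proof}

Some restriction on $q$ is natural, since for $\theta=0$ the cutoff is at $\frac32t_*$. Heuristically, two cards can come together in $\log_an$ steps and then stay together, leaving about $nq^{t-\log_an}$ excess neighbours in their original order, against fluctuations of size $\sqrt n$. This suggests the following, which we have not proved.

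\begin{problem}
Does every clumpy shuffle have a cutoff at
\[
\max\bigl(t_*,\ \log_an+\tfrac12t_*\bigr)?
\]
In particular, is Theorem \ref{main} true with $\gamma_0=\frac12$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BD} Bayer, D. and Diaconis, P. (1992). Trailing the dovetail shuffle to its lair. \emph{Ann. Appl. Probab.} {\bf 2}, 294--313.
\bibitem{D} Diaconis, P. (2003). Mathematical developments from the analysis of riffle shuffling. In \emph{Groups, Combinatorics and Geometry (Durham, 2001)}, World Scientific, 73--97.
\bibitem{DS} Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 57}, 159--179.
\bibitem{H} Hsieh, J.-T., Kane, D. M., Kothari, P. K., Li, J., Mohanty, S. and Tiegel, S. (2026). Rigorous implications of the low-degree heuristic. arXiv:2601.05850.
\bibitem{JW} Jacka, S. and Warren, J. (2005). Random orderings of the integers and card shuffling. arXiv:math/0508369.
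\bibitem{J} Jiang, Y. (2026). Adhesive riffle shuffles: one-parameter models and mixing bounds. arXiv:2611.02092.
\bibitem{JM} Jonasson, J. and Morris, B. (2015). Rapid mixing of dealer shuffles and clumpy shuffles. \emph{Electron. Commun. Probab.} {\bf 20}, no. 20.
\bibitem{L} Lalley, S. P. (2000). On the rate of mixing for $p$-shuffles. \emph{Ann. Appl. Probab.} {\bf 10}, 1302--1321.
\bibitem{MN} Mendel, M. and Naor, A. (2014). Nonlinear spectral calculus and super-expanders. \emph{Publ. Math. IH\'ES} {\bf 119}, 1--95.
\bibitem{O} OpenAI (2026). Optimal-order mixing of the Thorp shuffle. Preprint, github.com/openai/math.
\bibitem{RR} Rinott, Y. and Rotar, V. (2003). On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method. \emph{Probab. Theory Related Fields} {\bf 126}, 528--570.
\bibitem{S} Sellke, M. (2022). Cutoff for the asymmetric riffle shuffle. \emph{Ann. Probab.} {\bf 50}, 2244--2287.
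\bibitem{SSW} Sellke, M., Shi, J. and Wang, J. (2025). Universality of cutoff for riffle shuffling. arXiv:2510.22783.
\bibitem{St} Stein, E. M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.
\end{thebibliography}

\end{document}
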